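\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Dch}{\mathcal{D}^{\rm ch}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Specm}{Specm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}

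\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{The associated variety of chiral differential operators\\ on the basic affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simply connected simple group of type $A$, $D$ or $E$ and let $X=G/U$ be its basic affine space. We prove that the vertex algebra of global \emph{chiral differential operators} on $X$ of level $1-h^\vee$ is simple and finitely strongly generated, and that its \emph{associated variety} is the affine closure of $T^*X$. In particular, it is quasi-lisse. We also decompose it into Weyl modules and Fock modules. For any other level, and for any group which is not simply-laced, some regular function on $T^*X$ is not the symbol of a global chiral differential operator.
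\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Sheaves of chiral differential operators were introduced in \cite{MSV}, \cite{BD} and classified in \cite{GMS2}. If $X$ is smooth and affine, their global sections form a vertex algebra $\cD$ whose $C_2$-algebra $R_\cD$ is $\C[T^*X]$. For a general smooth $X$ there is only a \emph{symbol map}
\[
 \sigma\colon R_\cD\to\C[T^*X].
\]
It need be neither injective nor surjective, and it is not clear that $R_\cD$ is finitely generated.

A fundamental non-affine example is the basic affine space $X=G/U$ of a simply connected simple group $G$. Ordinary differential operators on $X$ were studied in \cite{BBP}, \cite{LS}, \cite{GR}, \cite{GiK}. The affine closure $\overline{T^*X}=\Specm\C[T^*X]$ has symplectic singularities \cite{Ji}, \cite{Ga}, and for $G={\rm SL}_n$ it is the universal hyperk\"ahler implosion of \cite{DKS}. Gorbounov, Malikov and Schechtman \cite{GMS1} showed that the sheaves of chiral differential operators on $X$ are parametrized by a level $k\in\C$. This leads to the following problem. \emph{For which $G$ and $k$ does $\sigma$ identify the associated variety of $\cD$ with $\overline{T^*X}$?} It is the analogue for $G/U$ of the Higgs branch conjecture of \cite{BR}.

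To our knowledge, only small ranks have been understood. For ${\rm SL}_2$ and $k=-1$ one gets a $\beta\gamma$-system. For ${\rm SL}_3$ the variety $\overline{T^*X}$ is the minimal nilpotent orbit closure of type $D_4$ (see \cite{Ji}), which is the associated variety of the simple affine vertex algebra of level $-2$ by \cite{AM1}. The closest general results are due to Arakawa, Dai and Song \cite{ADS}, who determine the associated varieties of global chiral differential operators on certain quotients of vector spaces by a classical group. They also announce a paper on the basic affine space. We have not seen it, and it may overlap with the present one.

We solve the problem for all $G$ and $k$. The main result is the following (cf.\ Theorems \ref{thm:generators}, \ref{thm:simple} and \ref{thm:variety}).

\begin{main}\label{A}
Let $G$ be simply-laced and $k=1-h^\vee$.
\begin{enumerate}
\item[i)] The vertex algebra $\cD$ is simple and finitely strongly generated.
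\item[ii)] The map $\sigma$ is surjective and its kernel is the nilradical of $R_\cD$. Hence the associated variety of $\cD$ is the Poisson variety $\overline{T^*X}$, and $\cD$ is quasi-lisse.
\end{enumerate}
\end{main}

Both hypotheses are necessary (cf.\ Proposition \ref{prop:sharp}).

\begin{main}\label{B}
If $G$ is not simply-laced or $k\neq 1-h^\vee$, then $\sigma$ is not surjective.
\end{main}

The left action of $G$ and the right action of a maximal torus give commuting actions on $\cD$ of the affine Kac--Moody algebra $\gh$ and of a Heisenberg algebra. Let $V(\lambda)$ be the simple $G$-module with highest weight $\lambda$, let $\VV(\lambda)$ be the Weyl module induced from it, and let $\pi^-_\mu$ be the Fock module of charge $\mu$. Theorem \ref{A} rests on the following decomposition (cf.\ Theorem \ref{thm:decomposition}).

\begin{main}\label{C}
If $G$ is simply-laced and $k=1-h^\vee$, then
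\[
 \cD\simeq\bigoplus_{\lambda\in P_+}\bigoplus_{\mu\in P}\VV(\lambda)\otimes V(\lambda)_\mu\otimes\pi^-_\mu .
\]
\end{main}

The multiplicity spaces are produced by screening operators. This idea goes back to Feigin and Tipunin \cite{FT}, see also \cite{Su}. For affine $\mathfrak{sl}_2$ it is carried out in \cite{ACGY}, \cite{CNS}, and algebras of the shape $\bigoplus_\lambda\VV(\lambda)\otimes V(\lambda)$ are predicted in \cite{CG}.

To compute the associated variety we cut it into two pieces. On an open piece we invert a locally ad-nilpotent mode, which reduces the question to a Levi subgroup. A point of the closed complement defines two-point functions which solve a Knizhnik--Zamolodchikov equation with an irregular singularity at infinity. They decay at infinity, and this forces the point to lie over the nilpotent cone. There it is determined by a grading argument.

The ground field is $\C$. We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

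\section{Preliminaries}

Let $G$ be a simply connected semisimple group with Lie algebra $\g=\bar\n\oplus\h\oplus\n$, and let $U$, $H$, $N$ be the subgroups corresponding to $\bar\n$, $\h$, $\n$. We use the standard notation $\Delta$, $\Pi$, $Q$, $P$, $W$, $\rho$ for the roots, simple roots, root lattice, weight lattice, Weyl group and Weyl vector. The monoids generated by $\Pi$ and by the fundamental weights $\omega_\alpha$ are $Q_+$ and $P_+$. We identify $\g$ and $\h$ with their duals by the invariant form for which long roots have squared length $2$. We define $\lambda^*$ by $V(\lambda^*)\simeq V(\lambda)^*$. Note that
\begin{equation}\label{eq:fund}
 \omega_\alpha-\nu\in\alpha+Q_+\quad\text{for every weight $\nu\neq\omega_\alpha$ of $V(\omega_\alpha)$}.
\end{equation}

The variety $X=G/U$ contains the open cell $X^\circ\simeq N\times H$. For $\mu\in P$ put $f_\mu(nt)=\mu(t)^{-1}$. Then $\C[X^\circ]=\bigoplus_\mu\C[N]f_\mu$ is the grading given by the right action of $H$, and we call $\mu$ the \emph{charge}. We have $\C[X]=\bigoplus_{\lambda\in P_+}V(\lambda)$, where $V(\lambda)$ has charge $\lambda$ and highest weight vector $f_\lambda$.

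For $\Sigma\subset\Pi$ let $\fp=\fl\oplus\fu\supset\h\oplus\n$ be the associated parabolic subalgebra, and let $G_\Sigma$ be the simply connected group with Lie algebra $\g_\Sigma=[\fl,\fl]$. The open orbit $X_\Sigma\subset X$ of the parabolic subgroup is the locus where $f_{\omega_\alpha}\neq0$ for all $\alpha\notin\Sigma$.

\begin{theorem}\label{thm:classical}\leavevmode
\begin{enumerate}
\item[i)] \cite{Br}, \cite[Lemma 3.6.2]{GR} For $\lambda\in P_+$, the charge $\lambda$ part of $\C[T^*X]$ is generated by $V(\lambda)\subset\C[X]$ over the algebra $\C[\g\oplus\h]$, which acts through the moment map.
\item[ii)] \cite{LS} The space $\C[X]$ is a simple module over the ring of differential operators on $X$.
\item[iii)] \cite{Ga}, \cite{Ka} The variety $\overline{T^*X}$ has symplectic singularities, hence finitely many symplectic leaves.
\end{enumerate}
\end{theorem}

Let $\cV$ be a vertex algebra with translation operator $T$. The span of all $a_{(m)}b$ with $m\le-2$ is denoted by $C_2(\cV)$. The quotient $R_\cV=\cV/C_2(\cV)$ is a Poisson algebra with $[a][b]=[a_{(-1)}b]$, and $R_{\cV\otimes\cV'}=R_\cV\otimes R_{\cV'}$. The \emph{associated variety} of $\cV$ is $\Specm R_\cV$, see \cite{Ar}. We regard its points as linear functionals $\xi$ on $\cV$ such that
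\begin{equation}\label{eq:point}
 \xi(\vac)=1,\qquad \xi(a_{(-1)}b)=\xi(a)\xi(b),\qquad \xi(a_{(m)}b)=0\ \text{ for } m\le-2 .
\end{equation}
Suppose that $\cV$ is $\frac12\N_0$-graded with $\cV_0=\C\vac$. Then homogeneous vectors strongly generate $\cV$ if and only if their classes generate $R_\cV$. A finitely strongly generated $\cV$ is \emph{quasi-lisse} if its associated variety has finitely many symplectic leaves \cite{AK}.

\section{Chiral differential operators and free fields}

This section describes the global chiral differential operators as the $\g$-finite vectors of a free field algebra.

\subsection{Chiral differential operators}

Fix $\kappa\in\C$. For a Levi subalgebra $\fl$, including $\g$ and $\h$, let $\cV^\kappa(\fl)$ be the universal affine vertex algebra whose level is $\kappa(\cdot\,,\cdot)$ minus half the Killing form of $\fl$. For simple $\g$ this means $\kappa=k+h^\vee$.

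By \cite[Theorem 4.6, Corollary 4.8]{GMS1} there is a sheaf $\Dch=\bigoplus_{n\ge0}\Dch_n$ of chiral differential operators on $X$, with $\Dch_0=\mathcal{O}_X$, and a homomorphism $\cV^\kappa(\g)\to\Gamma(X,\Dch)$ lifting the action of $\g$ on $X$. We call $n$ the \emph{degree}. We need the following general properties, see \cite{GMS2}, \cite{ACM} and, for simplicity, \cite{AM2}.
\begin{enumerate}
\item[(D1)] Each $\Dch_n$ has a finite filtration whose quotients are natural tensor bundles. It is preserved by $f_{(-1)}$ for $f\in\mathcal{O}_X$ and by $x_{(0)}$ for $x\in\g$. These act on the quotients by multiplication and by the Lie derivative.
\item[(D2)] The sections over $X^\circ$ form a simple vertex algebra with $C_2$-algebra $\C[T^*X^\circ]$. It is generated by $\C[X^\circ]$ and any lifts of vector fields spanning the tangent bundle.
\item[(D3)] If $a$ has degree $n$, then $o(a)=a_{(n-1)}$ acts on $\mathcal{O}_X$ as a differential operator of order at most $n$ whose $n$-th symbol is $[a]$.
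\end{enumerate}
We set
\[
 \cD=\Gamma(X,\Dch)\ \subset\ \cD_\Sigma=\Gamma(X_\Sigma,\Dch)\ \subset\ \cF=\Gamma(X^\circ,\Dch),
\]
and write $\cD(G)$, $\cF(G)$ when the group has to be named.

\begin{lemma}\label{lem:finite}
The subalgebra $\cD_\Sigma$ consists of the $\g_\Sigma$-finite vectors of $\cF$. Likewise, $\C[T^*X_\Sigma]$ consists of the $\g_\Sigma$-finite vectors of $\C[T^*X^\circ]$.
\end{lemma}

\begin{proof}
By (D1), $\fp$ acts locally finitely on $\cD_\Sigma$. In particular $\h\oplus\n$ acts locally finitely on $\cF$, so a $\g_\Sigma$-finite vector $v\in\cF$ is $\fp$-finite.

Let $z$ be the generic point of a component of the divisor $X_\Sigma\setminus X^\circ$, and let $\eta$ be the generic point of $X$. Since $X_\Sigma$ is homogeneous, some $x\in\fp$ is transversal to the divisor at $z$. For a tensor bundle $\cE$ the operator $x$ raises the order of a pole by one, so $\cE_\eta/\cE_z$ has no non-zero $x$-finite vectors. By (D1) the same holds for $\Dch_\eta/\Dch_z$. Thus $v$ is regular on $X_\Sigma$ outside codimension two. It extends to $X_\Sigma$ by (D1), because the first local cohomology of a vector bundle along a subset of codimension two vanishes. The proof for symbols is the same.
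\end{proof}

The symbol map $\sigma$ is the map $R_\cD\to R_\cF$ induced by the inclusion. By the lemma its image lies in $\C[T^*X]$.

\begin{definition}
A \emph{model} is a simple $\N_0$-graded vertex algebra $\cF'$ with $\cF'_0=\C[X^\circ]$, together with a graded homomorphism $\cV^\kappa(\g)\to\cF'$. We require that $\g$ acts on $\cF'_0$ in the natural way, and that $\cF'_0$ and $\g$ generate $\cF'$.
\end{definition}

\begin{lemma}\label{lem:unique}
Every model is isomorphic to $\cF$ by a map which is the identity on $\C[X^\circ]$ and on $\g$.
\end{lemma}

\begin{proof}
By (D2), $\cF$ is a model. Let $\cA\subset\cF\times\cF'$ be generated by the diagonal copies of $\C[X^\circ]$ and $\g$. The modes of these generators span a Lie algebra, so the Poincar\'e--Birkhoff--Witt theorem shows that $\cA_0$ is the diagonal copy of $\C[X^\circ]$. Both projections of $\cA$ are surjective. The kernel of either is a graded ideal of the other factor with zero component of degree $0$, so it vanishes.
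\end{proof}

\subsection{Wakimoto realization}

Let $\cM_\fu$ be the $\beta\gamma$-system of the affine space $\exp\fu$, with degree zero part $\C[\exp\fu]$. We use the Feigin--Frenkel homomorphism \cite[Theorems 6.2.1 and 6.3.1]{Fr} in the form below. Explicit formulas in exponential coordinates, and the action on top components, are given in \cite[Section 5]{FK} for $\Sigma=\emptyset$ and in \cite{AFK} for general $\Sigma$.

\begin{theorem}\label{thm:FF}
For $\Sigma\subset\Pi$ there is a graded homomorphism $\cV^\kappa(\g)\to\cM_\fu\otimes\cV^\kappa(\fl)$ with the following properties.
\begin{enumerate}
\item[i)] The image of $\fu$ lies in $\cM_\fu$ and, together with $\C[\exp\fu]$, generates it.
\item[ii)] The image of $x\in\fl$ is $x'\otimes1+1\otimes x$, and the zero modes of the $x'$ define a locally finite action of $\fl$ on $\cM_\fu$.
\item[iii)] If a graded $\cV^\kappa(\fl)$-module has top component $E$, then $\g$ acts on $\C[\exp\fu]\otimes E$ as on the module coinduced from the opposite parabolic subalgebra.
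\end{enumerate}
\end{theorem}

Consider Heisenberg fields $b(u)$, $d(u)$, linear in $u\in\h$, with the pairings
\[
 \langle b(u),b(v)\rangle=\kappa(u,v),\qquad\langle b(u),d(v)\rangle=(u,v),\qquad\langle d(u),d(v)\rangle=0 .
\]
Let $\cT$ be their extension by the isotropic lattice $d(P)$, where $e^{d(\mu)}$ has degree $0$ and is identified with $f_\mu$. This is the algebra of chiral differential operators on $H$. The fields $b(u)$ generate $\cV^\kappa(\h)$. The fields $c(u)=b(u)-\kappa d(u)$ commute with them and have level $-\kappa$, and $c(u)_0$ acts by $(\mu,u)$ in charge $\mu$.

Put $\cF_\fl=\cM_{\n\cap\fl}\otimes\cT$. Theorem \ref{thm:FF}, applied to $\fl\subset\g$ and then to $\h\subset\fl$, makes $\cM_\fu\otimes\cF_\fl$ a model. Indeed, it is simple, and $\g$ acts correctly in degree $0$ by iii). By i) and ii) the functions and currents generate $\cM_\fu$, $\cM_{\n\cap\fl}$ and the $b(u)$, while $d(\mu)=(f_{-\mu})_{(-1)}Tf_\mu$. Lemma \ref{lem:unique} gives
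\begin{equation}\label{eq:levi}
 \cF\simeq\cM_\n\otimes\cT\simeq\cM_\fu\otimes\cF_\fl .
\end{equation}
These isomorphisms respect $c(u)$. Indeed, the difference of two versions of $c(u)$ commutes with all functions and currents, and a central vector of degree $1$ in $\cF$ is zero by simplicity. Since $c(u)$ is $\g$-invariant, it belongs to $\cD$.

Let $\{J^i\}$ and $\{u_i\}$ be orthonormal bases of $\g$ and $\h$, and let $L^\cM$ be the standard conformal vector of $\cM_\n$. By \cite[Section 6.2]{Fr}, and by continuity if $\kappa=0$, the vector $S=\sum_iJ^i_{-1}J^i$ is given in $\cM_\n\otimes\cT$ by
\begin{equation}\label{eq:sugawara}
 S=2\kappa L^\cM+\sum_ib(u_i)_{-1}b(u_i)-2Tb(\rho).
\end{equation}

\begin{proposition}\label{prop:sharp}
If $\sigma$ is surjective, then $2\kappa=(\alpha,\alpha)$ for all $\alpha\in\Pi$. That is, $\g$ is simply-laced and $\kappa=1$.
\end{proposition}

\begin{proof}
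Put $\omega=\omega_\alpha$ and $\mu=s_\alpha\omega=\omega-\alpha$. There are no non-zero functions of charge $\mu$ on $X$. The partial Fourier transform attached to $\alpha$ (see \cite{BBP}, \cite{LS}) maps $V(\omega)\subset\C[X]$ equivariantly to first order differential operators of charge $\mu$. Their symbols form a copy of $V(\omega)$ in $\C[T^*X]$.

If $\sigma$ is surjective, then $\cD$ contains a highest weight vector $v$ for $\g$ of weight $\omega$, degree $1$ and charge $\mu$. The vectors $J^i_1v$ are functions of charge $\mu$, so they vanish. Hence $S_{(1)}v=(\omega,\omega+2\rho)v$. On the other hand, \eqref{eq:sugawara} shows that on the part of $\cF$ of degree $1$ and charge $\mu$ we have
\[
 S_{(1)}-(\mu,\mu+2\rho)=2\kappa L^\cM_0+2\sum_ib(u_i)_{-1}b(u_i)_1 ,
\]
and this operator has only the eigenvalues $0$ and $2\kappa$. Its eigenvalue on $v$ is $2(\alpha,\rho)=(\alpha,\alpha)\ne0$.
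\end{proof}

\emph{From now on $\g$ is simply-laced and $\kappa=1$.} Let $\pi_\mu$ and $\pi^-_\mu$ be the Fock modules for the fields $b$ and $c$ on which $b(u)_0$ and $c(u)_0$ act by $(\mu,u)$. We denote both highest vectors by $|\mu\rangle$. Let $\WW_\mu=\cM_\n\otimes\pi_\mu$ be the Wakimoto module, and let $C_\mu$ be its submodule of $\g$-finite vectors. Then
\begin{equation}\label{eq:charge}
 \cF=\bigoplus_{\mu\in P}\WW_\mu\otimes\pi_\mu^-,\qquad \cD=\bigoplus_{\mu\in P}C_\mu\otimes\pi^-_\mu .
\end{equation}
The vertex operators of $\cF$ are tensor products of the free field intertwining operators of the two factors. For $v\in\WW_\mu$ we denote the first of these by
\[
 \cY(v,z)\colon\WW_\nu\to z^{(\mu,\nu)}\WW_{\mu+\nu}(\!(z)\!).
\]
It is defined for all $\nu\in\h^*$. By \eqref{eq:sugawara}, the vector
\begin{equation}\label{eq:L}
 L=\tfrac12\sum_iJ^i_{-1}J^i-\tfrac12\sum_ic(u_i)_{-1}c(u_i)\in\cD
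\end{equation}
is a conformal vector of $\cF$. A vector of degree $n$ and charge $\mu$ has conformal weight $n+(\mu,\rho)$.

\subsection{Levi subgroups and Fourier transforms}

\begin{proposition}\label{prop:levi}
For $\Sigma\subset\Pi$ there are a vertex algebra $\cA_\Sigma$ and an isomorphism $\cF\simeq\cA_\Sigma\otimes\cF(G_\Sigma)$ such that $\g_\Sigma$ acts diagonally, and locally finitely on $\cA_\Sigma$. It restricts to $\cD_\Sigma\simeq\cA_\Sigma\otimes\cD(G_\Sigma)$.
\end{proposition}

\begin{proof}
The vectors $b(\alpha)$ and $f_{\pm\omega_\alpha}$ with $\alpha\in\Sigma$ generate a copy of the algebra $\cT$ of the group $G_\Sigma$. The span of the $b(\alpha)$ and $d(\omega_\alpha)$ with $\alpha\in\Sigma$ is non-degenerate, and its orthogonal complement contains $d(\omega_\beta)$ for $\beta\notin\Sigma$. So this copy is a tensor factor of $\cT$. Let $\cT'$ be the other factor and put $\cA_\Sigma=\cM_\fu\otimes\cT'$. The first claim follows from \eqref{eq:levi} and Theorem \ref{thm:FF} ii). Taking finite vectors commutes with tensoring by a locally finite module, so the second follows from Lemma \ref{lem:finite}.
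\end{proof}

For $G={\rm SL}_2$ we have $X=\C^2\setminus\{0\}$. Let $\cS$ be the $\beta\gamma$-system of $\C^2$, with $\beta_i(z)\gamma_j(w)\sim\delta_{ij}/(z-w)$. Its quadratic $\mathfrak{sl}_2$-currents have level $-1$, so its localization to $X^\circ$ is a model. By Lemmas \ref{lem:unique} and \ref{lem:finite} we get $\cD({\rm SL}_2)=\cS$, with $c(\alpha)={:}\gamma_1\beta_1{:}+{:}\gamma_2\beta_2{:}$. The automorphism
\begin{equation}\label{eq:fourier}
 \gamma_1\mapsto\beta_2,\qquad\gamma_2\mapsto-\beta_1,\qquad\beta_1\mapsto-\gamma_2,\qquad\beta_2\mapsto\gamma_1
\end{equation}
fixes the $\mathfrak{sl}_2$-currents and changes the sign of $c(\alpha)$. It yields chiral versions of the Gelfand--Graev transforms of \cite{BBP}, \cite{GiK}.

\begin{proposition}\label{prop:fourier}
For $\alpha\in\Pi$ there is an automorphism $\Phi_\alpha$ of $\cD_{\{\alpha\}}$ which fixes the currents of $\g$ and sends $c(u)$ to $c(s_\alpha u)$. It preserves $\cD$.
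\end{proposition}

\begin{proof}
Let $\Sigma=\{\alpha\}$. Define $\cT^\perp$ in the same way as $\cT$, using the space $\alpha^\perp\subset\h$ and the orthogonal projection of $P$ to it. Then $\cF_\fl$ is the sum of those components of $\cF({\rm SL}_2)\otimes\cT^\perp$ whose total charge lies in $P$. Hence $\cD_{\{\alpha\}}$ is the sum of the components of $\cM_\fu\otimes\cS\otimes\cT^\perp$ with charge in $P$.

Apply \eqref{eq:fourier} to the middle factor. This acts on charges by $s_\alpha$, so it preserves $\cD_{\{\alpha\}}$. It fixes the image of $\cM_\fu\otimes\cV^1(\fl)$, which contains the currents of $\g$. The last claim follows from Lemma \ref{lem:finite}.
\end{proof}

\section{Decomposition into Weyl modules}

Here $\g$ is simple. We determine the modules $C_\mu$ and deduce that $\cD$ is finitely strongly generated.

\subsection{Weyl modules}

For a $\g$-module $E$ let $\VV(E)$ and $\VV^\vee(E)$ be the graded induced and coinduced $\gh$-modules with top component $E$. The kernel of the canonical map $\VV(E)\to\VV^\vee(E)$ is the largest graded submodule meeting $E$ trivially. The cancellation in the next proof is the one used in \cite{GoK} for the vacuum module.

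\begin{proposition}\label{prop:weyl}
For $\lambda\in P_+$ the Weyl module $\VV(\lambda)=\VV(V(\lambda))$ is simple. Each $C_\mu$ is a direct sum of Weyl modules.
\end{proposition}

\begin{proof}
Let $\kappa$ be a variable for the moment. In a fixed degree $r$ the canonical map is given by a square matrix with entries in $U(\g)[\kappa]$, independent of $E$. For $E$ in category $\mathcal{O}$, let $\delta_{r,\eta}(E)\in\C[\kappa]$ be its determinant on the subspace of weight $\eta$. It is multiplicative in exact sequences.

Let $M(\nu)$ be a Verma module for $\g$. The Shapovalov form of the affine Verma module $\VV(M(\nu))$ is the composite of the canonical map and the Shapovalov form of $M(\nu)$. The latter accounts exactly for those factors of the Kac--Kazhdan determinant \cite{KK} which belong to roots of $\g$. Hence, up to a non-zero constant and a power of $\kappa$,
\[
 \delta_{r,\eta}(M(\nu))=\prod_{\gamma\in\Delta}\ \prod_{m,n\in\N}\big((\nu+\rho,\gamma)+n\kappa-m\big)^{\dim\VV(M(\nu-m\gamma))_{r-mn,\eta}}
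\]
as polynomials in $\nu$ and $\kappa$. For each $\nu$ this is a non-zero polynomial in $\kappa$. By the Weyl character formula, the order of $\delta_{r,\eta}(V(\lambda))$ at $\kappa=1$ is therefore
\[
 \sum(-1)^{\ell(w)}\dim\VV\big(M(w(\lambda+\rho)-\rho-m\gamma)\big)_{r-mn,\eta},
\]
summed over all $(w,\gamma,m,n)\in W\times\Delta\times\N^2$ with $(w(\lambda+\rho),\gamma)=m-n$. The involution $(w,\gamma,m,n)\mapsto(s_\gamma w,\gamma,n,m)$ of this set changes the sign and preserves both $mn$ and $w(\lambda+\rho)-m\gamma$. So the sum is zero. Thus, at $\kappa=1$, the canonical map is bijective for every locally finite $E$, and $\VV(\lambda)$ is simple.

Let $E$ be the non-zero component of lowest degree in $C_\mu$. The composite $\VV(E)\to C_\mu\to\VV^\vee(E)$ is bijective. So $\VV(E)$ splits off with a complement in higher degrees, and we repeat the argument.
\end{proof}

We thus have $C_\mu=\bigoplus_{\lambda\in P_+}\VV(\lambda)\otimes B_{\lambda,\mu}$, where $B_{\lambda,\mu}=\Hom_{\gh}(\VV(\lambda),\WW_\mu)$. We identify $B_{\lambda,\mu}$ with the space of singular vectors of weight $\lambda$ in $C_\mu$, and put $B_\lambda=\bigoplus_\mu B_{\lambda,\mu}$. The next lemma uses the familiar fact that a primary field is determined by its top matrix element, cf.\ \cite{TK}.

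\begin{lemma}\label{lem:upper}
We have $\dim B_{\lambda,\mu}\le\dim V(\lambda)_\mu$.
\end{lemma}

\begin{proof}
Choose $\nu\in\h^*$ with $(\nu,\gamma)\notin\Z$ for all $\gamma\in\Delta$. The affine Verma modules with highest weights $\nu$ and $\nu+\mu$ are simple by \cite{KK}. Comparing characters, we see that they are isomorphic to $\WW_\nu$ and $\WW_{\nu+\mu}$. To $\varphi\in B_{\lambda,\mu}$ we attach the functional
\[
 v\mapsto\langle\nu+\mu|\,\cY(\varphi(v),1)\,|\nu\rangle
\]
on $V(\lambda)$. It is supported on $V(\lambda)_\mu$, so it suffices to show that it determines $\varphi$.

Suppose that it vanishes. We have $[x_n,\cY(\varphi(v),z)]=z^n\cY(\varphi(xv),z)$ for $x\in\g$. Moreover, $|\nu\rangle$ generates $\WW_\nu$ under the negative nilpotent subalgebra of $\gh$, and $\langle\nu+\mu|$ generates the restricted dual of $\WW_{\nu+\mu}$ under the positive one. Moving these operators across the field, we find that $\cY(\varphi(v),z)$ vanishes on $\WW_\nu$. Skew-symmetry gives $\cY(|\nu\rangle,z)\varphi(v)=0$. The exponential operator $\cY(|\nu\rangle,z)$ is injective, so $\varphi=0$.
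\end{proof}

\subsection{Screening operators}

The right action of $N$ on itself gives a homomorphism $x\mapsto x^R$ from the level zero affine vertex algebra $\cV(\n)$ to $\cM_\n$. For $\alpha\in\Pi$ let $e_\alpha$ be a root vector and put $S_\alpha=e^R_\alpha\otimes|{-\alpha}\rangle\in\WW_{-\alpha}$. We recall two facts from \cite[Chapter 7]{Fr}. The commutator of $\cY(S_\alpha,z)$ with any element of $\gh$ is a total derivative in $z$. In the realization \eqref{eq:levi} for $\Sigma=\{\alpha\}$, the vector $S_\alpha$ is the screening vector of the $\mathfrak{sl}_2$-factor.

Since $\kappa=1$, the space $\bigoplus_{\mu\in P}\pi_\mu$ is a module over the lattice vertex algebra $\cV_Q$. Its vertex operators differ from the free field intertwining operators by non-zero constants depending only on the charges. So we may regard $S_\alpha$ as an element of $\cV(\n)\otimes\cV_Q$, and its zero mode
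\[
 Q_\alpha=(S_\alpha)_{(0)}\colon\WW_\mu\to\WW_{\mu-\alpha},\qquad\mu\in P,
\]
commutes with $\gh$. For $v\in\WW_{\mu'}$ and $v'\in\WW_{\mu''}$ the commutator formula reads
\begin{equation}\label{eq:leibniz}
 Q_\alpha\cY(v,z)v'=\varepsilon\,\cY(Q_\alpha v,z)v'+\varepsilon'\,\cY(v,z)Q_\alpha v',
\end{equation}
with constants $\varepsilon$, $\varepsilon'$ depending only on $\alpha$, $\mu'$, $\mu''$.

\begin{lemma}\label{lem:serre}
The operators $Q_\alpha$ satisfy the Serre relations, so they define an action of $\bar\n$ on each $B_\lambda$.
\end{lemma}

\begin{proof}
Grade $\cV(\n)\otimes\cV_Q$ so that currents have weight $1$ and $|\gamma\rangle$ has weight $(\gamma,\gamma)/2$. Then $S_\alpha$ has weight $2$. Let $\beta\neq\alpha$ be simple, and put $m=1-(\alpha,\beta)\in\{1,2\}$ and $\gamma=m\alpha+\beta$. The vector $(S_\alpha)_{(0)}^mS_\beta$ has weight $m+2$. It lies in $\cV(\n)_\gamma\otimes\pi_{-\gamma}$, where the subscript in the first factor is the $\h$-weight. As $\gamma$ is not a root, the first factor starts in weight $2$ or higher. The second starts in weight $(\gamma,\gamma)/2=m+1$. So this vector vanishes, and so does its zero mode $({\rm ad}\,Q_\alpha)^mQ_\beta$.
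\end{proof}

\begin{lemma}\label{lem:injective}
If $n=(\mu,\alpha)\ge0$, then $Q_\alpha^n$ is injective on $C_\mu$.
\end{lemma}

\begin{proof}
By \eqref{eq:levi} for $\Sigma=\{\alpha\}$, the space $C_\mu$ is contained in the tensor product of $\cM_\fu$, a Fock module for $\alpha^\perp$, and the module $C_{n\omega}$ for $\mathfrak{sl}_2$. So we may assume $\g=\mathfrak{sl}_2$.

Then $Q_\alpha=\sum_ja_{(j)}\otimes e^{-\alpha}_{(-1-j)}$, where $a=e^R_\alpha$ and $e^{-\alpha}=|{-\alpha}\rangle\in\cV_Q$. The modes of $a$ commute, and $a_{(j)}\vac=0$ for $j\ge0$. So the coefficient of $a_{(-1)}^m\vac$ in $Q_\alpha^m|m\omega\rangle$ is $(e^{-\alpha}_{(0)})^m|m\omega\rangle$. It is non-zero, because $|m\omega\rangle$ is a highest weight vector of weight $m$ for the copy of $\mathfrak{sl}_2$ in $\cV_Q$.

By Lemma \ref{lem:upper}, the vectors $Q_\alpha^j|m\omega\rangle$ with $0\le j\le m$ therefore form a basis of $B_{m\omega}$. Hence $Q_\alpha^n$ is injective on $B_{m\omega,n\omega}$ for every $m$, and Proposition \ref{prop:weyl} finishes the proof.
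\end{proof}

\begin{theorem}\label{thm:decomposition}
For $\lambda\in P_+$ there is an isomorphism $V(\lambda)\simeq B_\lambda$ of $\bar\n$-modules which sends a highest weight vector to $|\lambda\rangle$ and $V(\lambda)_\mu$ onto $B_{\lambda,\mu}$. In particular, Theorem \ref{C} holds.
\end{theorem}

\begin{proof}
Lemma \ref{lem:upper} gives $Q_\alpha^{(\lambda,\alpha)+1}|\lambda\rangle=0$ for $\alpha\in\Pi$. These are the defining relations of the $\bar\n$-module $V(\lambda)$, so we get a homomorphism $V(\lambda)\to B_\lambda$.

Every non-zero $\bar\n$-submodule of $V(\lambda)$ contains the lowest weight vector. Along a reduced expression of the longest element of $W$, this vector is reached from the highest one in steps $\mu\to s_\alpha\mu$ with $(\mu,\alpha)\ge0$. Each step applies the $(\mu,\alpha)$-th power of a simple root vector. By Lemma \ref{lem:injective} the image of the lowest weight vector is non-zero. So the homomorphism is injective, and by Lemma \ref{lem:upper} it is bijective. Theorem \ref{C} follows by \eqref{eq:charge}.
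\end{proof}

Let $E_{\lambda,\mu}\subset\cD$ be the $\g$-module generated by $B_{\lambda,\mu}\otimes|\mu\rangle$, and put $E_\lambda=\bigoplus_\mu E_{\lambda,\mu}$. Thus $E_{\lambda,\mu}$ consists of the vectors of type $V(\lambda)$ and charge $\mu$ which are killed by all positive modes of $\g$ and $c$. We call such vectors \emph{primary}. We have $E_{\lambda,\lambda}=V(\lambda)\subset\C[X]$ and $\Phi_\alpha(E_{\lambda,\mu})=E_{\lambda,s_\alpha\mu}$. By \eqref{eq:L}, the conformal weight of a non-zero $E_{\lambda,\mu}$ is
\begin{equation}\label{eq:weight}
 (\lambda,\rho)+\tfrac12\big((\lambda,\lambda)-(\mu,\mu)\big)\ \ge\ (\lambda,\rho).
\end{equation}
So $L_0$ defines a $\frac12\N_0$-grading of $\cD$ with finite-dimensional components, and the component of weight $0$ is $\C\vac$.

\subsection{Strong generators}

Put $R=R_\cD$. The classes of the currents $J^i$ and $c(u)$ make $R$ an algebra over $A=\C[\g\oplus\h]$. The image in $R$ of the $\VV(\lambda)$-isotypic component of $\cD$ is $A[E_\lambda]$. Let $h_\lambda=\frac12(\lambda,\lambda+2\rho)$, and let $R^{<\lambda}$ be the sum of the $A[E_\nu]$ with $h_\nu<h_\lambda$.

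\begin{lemma}\label{lem:product}
Let $\lambda=\lambda'+\lambda''$ with $\lambda',\lambda''\in P_+$. Then
\[
 [E_\lambda]\subset R^{<\lambda}+\sum_{(\mu',\mu'')=(\lambda',\lambda'')}[E_{\lambda',\mu'}][E_{\lambda'',\mu''}],
\]
where the sum is over the pairs of charges whose inner product equals $(\lambda',\lambda'')$.
\end{lemma}

\begin{proof}
Let $v\in B_{\lambda',\mu'}$ and $v'\in B_{\lambda'',\mu''}$ be non-zero, and put $\mu=\mu'+\mu''$. Write
\[
 \cY(v,z)v'=\sum_{j\in\Z}v_j\,z^{(\lambda',\lambda'')+j}.
\]
The vector $v_j\in C_\mu$ has $\h$-weight $\lambda$ and Sugawara weight $h_\lambda+j$. For $j<0$ it therefore lies in isotypic components with $h_\nu<h_\lambda$. If $v_0$ has a component of type $\VV(\nu)$ with $h_\nu=h_\lambda$, then $\lambda$ is a weight of $V(\nu)$, which forces $\nu=\lambda$. We denote this component by $v\circ v'$. It belongs to $B_{\lambda,\mu}$.

By \eqref{eq:leibniz} the span of all $v\circ v'$ is stable under the operators $Q_\alpha$. It contains $|\lambda'\rangle\circ|\lambda''\rangle=|\lambda\rangle$, so it equals $B_\lambda$ by Theorem \ref{thm:decomposition}.

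Since $\mu'$ and $\mu''$ are weights of $V(\lambda')$ and $V(\lambda'')$, the number $n=(\lambda',\lambda'')-(\mu',\mu'')$ lies in $\N_0$. In $\cD$ we have
\[
 Y(v\otimes|\mu'\rangle,z)(v'\otimes|\mu''\rangle)=\cY(v,z)v'\otimes z^{-(\mu',\mu'')}\big(|\mu\rangle+O(z)\big).
\]
The coefficient of $z^n$ equals $(v\circ v')\otimes|\mu\rangle$ modulo components with $h_\nu<h_\lambda$. Its class in $R$ is zero if $n>0$, and is the product of the two classes if $n=0$. It remains to note that the right hand side of the asserted inclusion is $\g$-stable.
\end{proof}

\begin{theorem}\label{thm:generators}
The vertex algebra $\cD$ is strongly generated by $\g$, the fields $c(u)$ and the finite-dimensional spaces $E_{\omega_\alpha}$, $\alpha\in\Pi$. Moreover, if $I\subset R$ is the ideal generated by the $[E_{\omega_\alpha,w\omega_\alpha}]$ with $\alpha\in\Pi$ and $w\in W$, then $R/I$ is a finitely generated $A$-module.
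\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{lem:product} by induction on $h_\lambda$.

For the second, suppose that $(\lambda,\alpha)\ge2$, and apply the lemma with $\lambda'=\omega_\alpha$. Then $(\lambda'',\alpha)\ge1$. Let $\mu'\notin W\omega_\alpha$ be a weight of $V(\omega_\alpha)$, and choose $w$ such that $w\mu'$ is dominant. For any weight $\mu''$ of $V(\lambda'')$ we get from \eqref{eq:fund} that
\[
 (\mu',\mu'')=(w\mu',w\mu'')\le(w\mu',\lambda'')<(\omega_\alpha,\lambda'').
\]
So only $\mu'\in W\omega_\alpha$ contribute, and $[E_\lambda]\subset R^{<\lambda}+I$. Hence $R/I$ is generated over $A$ by the finitely many $[E_\lambda]$ with $(\lambda,\alpha)\le1$ for all $\alpha\in\Pi$.
\end{proof}

\section{The associated variety}

We now prove the remaining parts of Theorem \ref{A}. We keep the notation of the previous section and put $K=\ker\sigma\subset R$.

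\subsection{Symbols and simplicity}

\begin{proposition}\label{prop:surjective}
The map $\sigma\colon R\to\C[T^*X]$ is surjective. The ideal $K$ is stable under $G$ and all $\Phi_\alpha$, and it is graded by charge and by conformal weight.
\end{proposition}

\begin{proof}
The map $\sigma$ is $G$-equivariant and respects charge and degree. By Theorem \ref{thm:classical} i) it is surjective in every dominant charge.

Let $\alpha\in\Pi$. By Proposition \ref{prop:levi} and the equality $R_\cS=\C[T^*\C^2]$, the algebra $R_{\cD_{\{\alpha\}}}$ embeds in $R_\cF$ as the subalgebra of $\g_{\{\alpha\}}$-finite vectors. So $K$ is the kernel of $R\to R_{\cD_{\{\alpha\}}}$, and $\C[T^*X]$ is the set of $\g$-finite vectors in $R_{\cD_{\{\alpha\}}}$. Hence $\Phi_\alpha$ preserves $K$, $\C[T^*X]$ and $\sigma(R)$. It sends charge $\mu$ to $s_\alpha\mu$, so $\sigma$ is surjective in every charge.
\end{proof}

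By (D3) and induction on the order, every differential operator on $X$ is a sum of operators $o(v)$ with $v\in\cD$. We extend $o$ linearly. Theorem \ref{thm:classical} ii) then gives:
\begin{equation}\label{eq:one}
 \text{for every non-zero $f\in\C[X]$ there is $v\in\cD$ with $o(v)f=\vac$.}
\end{equation}

\begin{theorem}\label{thm:simple}
The vertex algebra $\cD$ is simple.
\end{theorem}

\begin{proof}
A non-zero ideal is graded by degree, since the degree operator is $L_0-c(\rho)_0$. Let $v\ne0$ be an element of the ideal of minimal degree $n$. It is killed by the degree lowering modes of $\g$ and of $\C[X]$. In particular it commutes with $\C[X]$. For $j\ge0$ we get $(f_\rho)_{(-1)}v_{(j)}f_{-\rho}=v_{(j)}\vac=0$. As $(f_\rho)_{(-1)}$ is injective by (D1), the vector $v$ commutes with all of $\C[X^\circ]=\C[X][f_{-\rho}]$.

By the Poincar\'e--Birkhoff--Witt theorem, the $\cF$-submodule generated by $v$ lies in degrees at least $n$. Since $\cF$ is simple and conformal, $n=0$. Now \eqref{eq:one} shows that the ideal contains $\vac$.
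\end{proof}

\begin{lemma}\label{lem:pairing}
For $\lambda\in P_+$ there are $a\in E_{\lambda,\lambda}$, $a'\in E_{\lambda^*,-\lambda}$ and $m\in\Z$ with $a_{(m)}a'=\vac$.
\end{lemma}

\begin{proof}
Let $\xi_0\colon\cD\to\C$ be the projection to conformal weight $0$. By \eqref{eq:one}, $\xi_0(Y(v,z)a)\neq0$ for some $v\in\cD$ and $a\in E_{\lambda,\lambda}$. If $J$ is a current of $\g$ or a field $c(u)$, and $n\in\N$, then
\[
 \xi_0(Y(J_{-n}v',z)a)=(-1)^{n-1}z^{-n}\,\xi_0(Y(v',z)J_0a).
\]
So we may take $v$ primary, say $v\in E_{\nu,\mu}$. Invariance under $G\times H$ forces $\nu=\lambda^*$ and $\mu=-\lambda$. By skew-symmetry $\xi_0(Y(a,z)v)\ne0$. The coefficient of $Y(a,z)v$ of conformal weight $0$ is thus a non-zero multiple of $\vac$.
\end{proof}

\subsection{Localization}

Localization of vertex algebras at a function goes back to \cite{MSV} and is developed in \cite{ADS}. We need its effect on $C_2$-algebras.

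\begin{lemma}\label{lem:localization}
Let $f=f_{\omega_\alpha}$ and $\Sigma=\Pi\setminus\{\alpha\}$. Every element of the kernel of $R\to R_{\cD_\Sigma}$ is killed by a power of $[f]$.
\end{lemma}

\begin{proof}
Put $\phi=f_{(-1)}$. Since $X_\Sigma=\{f\ne0\}$, property (D1) shows that for $v\in\cD_\Sigma$ we have $\phi^nv\in\cD$ for large $n$. So $\psi(v)=[f]^{-n}[\phi^nv]$ is a well defined linear map $\cD_\Sigma\to R[[f]^{-1}]$ extending the natural map on $\cD$. It suffices to prove
\begin{equation}\label{eq:psi}
 \psi(a_{(m)}v)=0\quad\text{for all $m\le-2$ and $v\in\cD_\Sigma$}
\end{equation}
for every $a\in\cD_\Sigma$.

First let $a\in\cD$, and use induction on its degree. We have
\[
 [\phi,a_{(m)}]=\sum_{j\ge0}(-1)^j(f_{(j)}a)_{(m-1-j)},
\]
and the vectors $f_{(j)}a\in\cD$ have smaller degree. Hence $[f]\psi(a_{(m)}v)=\psi(a_{(m)}\phi v)$. Iterating, we may assume $v\in\cD$, and then \eqref{eq:psi} is clear.

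It remains to show that \eqref{eq:psi} for $\phi a$ implies \eqref{eq:psi} for $a$. Apply $\psi$ to the identity
\[
 (\phi a)_{(m)}v=\sum_{j\ge0}f_{(-1-j)}a_{(m+j)}v+\sum_{j\ge0}a_{(m-1-j)}f_{(j)}v .
\]
By \eqref{eq:psi} for $f$, only the term $j=0$ of the first sum survives. We obtain
\[
 [f]\psi(a_{(m)}v)=-\sum_{j\ge0}\psi(a_{(m-1-j)}f_{(j)}v),
\]
which vanishes by induction on the degree of $v$.
\end{proof}

\subsection{The Knizhnik--Zamolodchikov equation}

Let $Z=\Specm R/I$, with $I$ as in Theorem \ref{thm:generators}. By that theorem the morphism
\[
 p\colon Z\to\g\oplus\h,\qquad p(\xi)=\Big(\sum_i\xi(J^i)J^i,\ \sum_i\xi(c(u_i))u_i\Big),
\]
is finite. It is equivariant for the group $G\times H\times\C^\times$, whose last factor acts on $R$ by $t^{2L_0}$. As the fibres are finite,
\begin{equation}\label{eq:fixed}
 \text{a connected subgroup of $G\times H\times\C^\times$ which fixes $p(\xi)$ also fixes $\xi$.}
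\end{equation}
The torus $H$ acts trivially on $\g\oplus\h$. So every $\xi\in Z$ vanishes on all vectors of non-zero charge. The $\Phi_\alpha$ preserve $Z$ as well. Hence $p(Z)$ is closed and stable under $G\times W$, where $W$ acts on the summand $\h$.

\begin{lemma}\label{lem:KZ}
Let $(x,y)\in p(Z)$ with $x\in\h$, and let $\rho_x$ be half the sum of the positive roots vanishing on $x$. For every non-zero $\lambda\in P_+$ there is a weight $\nu$ of $V(\lambda)$ such that
\[
 (\nu,x)=(\lambda,y)\qquad\text{and}\qquad(\nu,\nu+2\rho_x)>(\lambda,\lambda).
\]
\end{lemma}

\begin{proof}
Let $p(\xi)=(x,y)$. Define a functional $F(z)$ on $E_{\lambda,\lambda}\otimes E_{\lambda^*,-\lambda}\simeq V(\lambda)\otimes V(\lambda)^*$ by
\[
 F(z)(a\otimes a')=\xi(Y(a,z)a').
\]
By \eqref{eq:point} it is a polynomial in $z^{-1}$ with constant term $\xi(a)\xi(a')=0$. By Lemma \ref{lem:pairing} it is non-zero. Thus $F=\sum_{j\ge r}F_jz^{-j}$ with $F_r\ne0$ and $r\ge1$.

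Since $T=L_{-1}$, formula \eqref{eq:L} gives $Ta=\sum_iJ^i_{-1}J^i_0a-c(\lambda)_{-1}a$. For any of the currents $J$ occurring here, \eqref{eq:point} and the primarity of $a'$ give
\[
 \xi(Y(J_{-1}a,z)a')=\xi(J)\,\xi(Y(a,z)a')+z^{-1}\xi(Y(a,z)J_0a').
\]
Put $\Omega=\sum_iJ^i\otimes J^i$ and $D=x\otimes1-(\lambda,y)$. As $c(\lambda)_0a'=-(\lambda,\lambda)a'$, we arrive at
\[
 \frac{dF}{dz}=F\circ D+\frac1z\,F\circ\big(\Omega+(\lambda,\lambda)\big).
\]
The coefficients of $z^{-r}$ and $z^{-r-1}$ give
\begin{equation}\label{eq:leading}
 F_r\circ D=0,\qquad -rF_r=F_{r+1}\circ D+F_r\circ\big(\Omega+(\lambda,\lambda)\big).
\end{equation}

Let $V'\subset V(\lambda)$ be the eigenspace of $x$ with eigenvalue $(\lambda,y)$. By the first equation, $F_r$ vanishes whenever the first argument lies in another eigenspace. We restrict the second equation to $V'\otimes V(\lambda)^*$, where $D=0$. Root vectors outside the centralizer $\g^x$ move $V'$ to other eigenspaces, so $\Omega$ may be replaced by the Casimir tensor of $\g^x$. By \eqref{eq:fixed} the functional $F_r$ is $\g^x$-invariant. So $\Omega$ may further be replaced by $-C\otimes1$, where $C$ is the Casimir element of $\g^x$. Thus \eqref{eq:leading} yields
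\[
 F_r\circ(C\otimes1)=\big((\lambda,\lambda)+r\big)F_r .
\]
Hence $V'$ contains a simple $\g^x$-module whose highest weight $\nu$ satisfies $(\nu,\nu+2\rho_x)=(\lambda,\lambda)+r$.
\end{proof}

\begin{proposition}\label{prop:nilpotent}
If $(x,y)\in p(Z)$, then $x$ is nilpotent and $y=0$.
\end{proposition}

\begin{proof}
Since $p(Z)$ is closed and $G$-stable, we may replace $x$ by a conjugate of its semisimple part. So let $x\in\h$. We have to show that $x=y=0$.

Fix a non-zero $\lambda\in P_+$, and let $\nu_n$ be the weight given by Lemma \ref{lem:KZ} for $n\lambda$. A limit point $\nu$ of the sequence $\nu_n/n$ lies in the convex hull of $W\lambda$. It satisfies $(\nu,x)=(\lambda,y)$ and $(\nu,\nu)\ge(\lambda,\lambda)$. The inequality forces $\nu\in W\lambda$. So the polynomial $\prod_{w\in W}(\lambda,wx-y)$ in $\lambda$ vanishes on $P_+$, and therefore $y\in Wx$.

Suppose $x\ne0$. Choose $t\in\C$ such that the real part $x'$ of $tx$, relative to the real span of the roots, is non-zero. Using the action of $G\times W$, we may assume that $y=x$ and that $x'$ is dominant. Choose $\alpha\in\Pi$ with $(\alpha,x')>0$, and apply Lemma \ref{lem:KZ} to $\lambda=\omega_\alpha$. By \eqref{eq:fund}, the equality $(\nu,x)=(\omega_\alpha,x)$ forces $\nu=\omega_\alpha$. A root vanishing on $x$ vanishes on $x'$, so it does not involve $\alpha$. Hence $(\omega_\alpha,\rho_x)=0$, which contradicts the strict inequality in the lemma.
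\end{proof}

\begin{proposition}\label{prop:closed}
Every $\xi\in Z$ vanishes on $K$.
\end{proposition}

\begin{proof}
We have $p(\xi)=(e,0)$ with $e$ nilpotent. Let $s$ be the semisimple element of an $\mathfrak{sl}_2$-triple with $[s,e]=2e$, taking $s=0$ if $e=0$. The automorphisms $\tau_t=t^{2L_0+s_0}$ of $R$ fix the point $(e,0)$, so they fix $\xi$ by \eqref{eq:fixed}.

The simple roots take values at most $2$ on the dominant conjugate of $s$. So the eigenvalues of $s$ on $V(\lambda)$ are at least $-2(\lambda,\rho)$. By \eqref{eq:weight}, the eigenvalues of $2L_0+s_0$ on $E_{\lambda,0}$ are at least $(\lambda,\lambda)$. Let $R_0=\sum_\lambda A[E_{\lambda,0}]$ be the charge zero part of $R$. We conclude that a $\tau$-invariant character of $R_0$ kills $[E_{\lambda,0}]$ for all $\lambda\ne0$. It is thus determined by its restriction to $A$.

Since $e$ is conjugate to an element of $\bar\n$, there is a point of $T^*X$ with moment $(e,0)$. Composing evaluation at this point with $\sigma$, we get a character $\xi'$ of $R_0$. It kills $K_0=K\cap R_0$ and agrees with $\xi$ on $A$. By Theorem \ref{thm:classical} i) for $\lambda=0$, the map $A\to R_0/K_0$ is surjective. As $K_0$ is $\tau$-stable, it follows that $\xi'$ is $\tau$-invariant. Hence $\xi=\xi'$ on $R_0$, and $\xi(K_0)=0$. Finally, $K$ is graded by charge and $\xi$ vanishes in all non-zero charges.
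\end{proof}

\subsection{The kernel of the symbol map}

\begin{theorem}\label{thm:variety}
The ideal $K$ is the nilradical of $R$. Hence $\sigma$ induces an isomorphism of Poisson varieties $\overline{T^*X}\simeq\Specm R$, and $\cD$ is quasi-lisse.
\end{theorem}

\begin{proof}
As $R/K\simeq\C[T^*X]$ is reduced, we have to show that $K$ is nilpotent. We do so for all simply-laced semisimple $G$ by induction on the rank, the trivial group being clear. For a product of groups both $\cF$ and $\cD$ are tensor products, so we may assume that $G$ is simple. Since $R$ is finitely generated, it suffices to show that every $\xi\in\Specm R$ vanishes on $K$. For $\xi\in Z$ this is Proposition \ref{prop:closed}.

Let $\xi\notin Z$. Then $\xi$ is non-zero on some $E_{\omega_\alpha,w\omega_\alpha}$. By Proposition \ref{prop:surjective} we may move $\xi$ by $G$ and by the $\Phi_\beta$. So we may assume that $\xi(f)\neq0$ for $f=f_{\omega_\alpha}$. Put $\Sigma=\Pi\setminus\{\alpha\}$ and let $v\in K$. By Proposition \ref{prop:levi}, the image of $v$ in $R_{\cD_\Sigma}$ lies in
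\[
 \ker(R_{\cD_\Sigma}\to R_\cF)=R_{\cA_\Sigma}\otimes\ker\big(R_{\cD(G_\Sigma)}\to R_{\cF(G_\Sigma)}\big),
\]
which is nilpotent by induction. Lemma \ref{lem:localization} gives $[f]^nv^m=0$ in $R$ for some $m,n\in\N$. Hence $\xi(v)=0$.

The map $\sigma$ is Poisson, being induced by a homomorphism of vertex algebras. The last claim follows from Theorem \ref{thm:classical} iii).
\end{proof}

\begin{remark}
For simple $G\neq{\rm SL}_2$ the ideal $K$ is non-zero, so Theorem \ref{A} cannot be strengthened to an isomorphism of schemes. Indeed, by \eqref{eq:weight} there are no vectors of conformal weight $\frac12$. So the $G\times H$-invariant vectors of weight $2$ in $C_2(\cD)$ are the $Tc(u)$, and $[L]\neq0$. On the other hand $\sigma([L])=0$, because $(x,x)=(y,y)$ for all $(x,y)$ in the image of the moment map of $T^*X$.
\end{remark}

\end{document}
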